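\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}

\title[Generic failure of the SCF method]{Generic failure of the SCF method for heavy atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under a uniform gap condition, the self-consistent field (SCF) iteration for the Hartree-Fock equation is known either to converge to a solution or to oscillate between two states. We decide between these alternatives for heavy Coulomb systems, without discretization. For every sufficiently heavy neutral or nearly neutral atom, or molecule with a given number of nuclei, the iteration started from a generic initial function does not converge to any solution with a spectral gap. Under the uniform gap condition it oscillates, a fixed fraction of the electrons moves at every step, and the energy is wrong at leading order. For heavy atomic ions we find the critical ratio of electron number to nuclear charge that separates local convergence of the density at leading order from permanent oscillation. The proofs rest on a nondegeneracy property of the exchange operator, which shows that for any molecule unstable limits are generically avoided, and on the semiclassical limit of the linearized iteration.
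\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{intro}
We consider $N$ electrons in the field of $n$ nuclei with charges $Z_l>0$ at points $R_l\in\R^3$, and we put $Z:=\sum_lZ_l$. As in \cite{As}, spin is omitted. Set
$$v(x):=|x|^{-1},\qquad V(x):=\sum_{l=1}^nZ_lv(x-R_l),\qquad h:=-\Delta-V.$$
For a trace class operator $X$ on $L^2=L^2(\R^3)$, let $\rho_X(x)=X(x,x)$ be its density, let $K(X)$ be the operator with kernel $X(x,y)v(x-y)$, and let $G(X):=v*\rho_X-K(X)$. If $X\geq0$, then $0\leq G(X)\leq v*\rho_X$. We denote by $\mathcal P$ the set of all orthogonal projections of rank $N$, with the Hilbert-Schmidt metric. The Hartree-Fock functional and the Fock operator are
$$\hat E(D):=\Tr(hD)+\tfrac12\Tr(G(D)D),\qquad F(D):=h+G(D).$$
The Hartree-Fock equation is $[F(D),D]=0$. The ground state energy $E_N$ is the infimum of $\hat E$ over the $D\in\mathcal P$ with finite kinetic energy.

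Let $\epsilon_1(D)\leq\epsilon_2(D)\leq\dots\leq0$ be the min-max values of $F(D)$. If $\epsilon_N(D)<0$, a \emph{successor} of $D$ is the projection onto the span of $N$ orthonormal eigenfunctions with eigenvalues $\epsilon_1(D),\dots,\epsilon_N(D)$. An \emph{SCF sequence} is an infinite sequence $\{D_k\}_{k\geq0}$ in which $D_{k+1}$ is a successor of $D_k$. This is the SCF method in its original form, also called the Roothaan algorithm. When $N<Z$ a successor always exists \cite{Li}. We take $D_0=D_{\Phi^0}$, where $D_\Phi$ is the projection onto the span of $\Phi=(\varphi_1,\dots,\varphi_N)$ and the initial function $\Phi^0$ belongs to
$$\mathcal W:=\{\Phi\in\mathcal X^N:\langle\varphi_i,\varphi_j\rangle=\delta_{ij}\},\qquad\mathcal X:=\{u\in H^2(\R^3):|x|u\in L^2\}.$$
With the Hilbert norm of $\mathcal X^N$, the set $\mathcal W$ is a complete metric space. A subset is \emph{residual} if it contains a countable intersection of dense open sets.

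On the set
$$\mathcal U:=\{D\in\mathcal P:\epsilon_N(D)<\epsilon_{N+1}(D)\}$$
the successor is unique. We denote it by $T(D)$. The map $T$ is analytic (Section \ref{deriv}). A \emph{cycle} is a pair $D,\tilde D\in\mathcal U$ with $T(D)=\tilde D$ and $T(\tilde D)=D$. We allow $D=\tilde D$, in which case $D$ solves the Hartree-Fock equation. For $N<Z+1$ minimizers of $\hat E$ exist, and each of them is a fixed point of $T$ in $\mathcal U$ \cite{LS1,Li,BLLS}. A cycle is \emph{unstable} if $(T^2)'(D)$ has an eigenvalue of modulus greater than $1$.

An SCF sequence is called uniformly well posed if
$$\inf_k\,(\epsilon_{N+1}(D_k)-\epsilon_N(D_k))>0.$$
This condition is due to Canc\`es and Le Bris \cite{CB}. They also observed that for the symmetric functional
$$E(D,\tilde D):=\Tr(hD)+\Tr(h\tilde D)+\Tr(G(D)\tilde D)$$
the numbers $E(D_k,D_{k+1})$ are nonincreasing. Levitt \cite{Le} proved in finite dimensions that the even and the odd terms of a uniformly well posed sequence converge. Ashida \cite{As} proved this on $\R^3$: if $\Phi^0\in\mathcal W$ and the sequence is uniformly well posed, then $(D_{2k},D_{2k+1})$ converges to a cycle.

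These theorems do not say whether the two limits coincide, that is, whether the method solves the equation. Particular examples of oscillation are given in \cite{CB}. In the other direction, Griesemer and Hantsch \cite{GH} showed that $T$ is a contraction for closed shell ions with $Z$ very large compared with $N$. Local convergence criteria in terms of $T'$ are known (see e.g.\ \cite{St,CKL}), but they involve the unknown solution. To our knowledge the question has not been settled for any general class of neutral systems. Our main result settles it for heavy ones, in the negative.

\begin{thm}\label{main}
For every $n$ there are $\delta>0$ and $Z_*$ with the following property. Let the positions and charges of the nuclei be arbitrary, subject to $Z\geq Z_*$ and $|N-Z|\leq\delta Z$. Then there is a residual set $\mathcal G\subset\mathcal W$ such that every SCF sequence with $\Phi^0\in\mathcal G$ satisfies the following.

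(1) It does not converge to any point of $\mathcal U$. In particular, if $N<Z+1$, it does not converge to a Hartree-Fock ground state.

(2) If it is uniformly well posed, its limit cycle $(D,\tilde D)$ satisfies
\begin{equation}\label{macro}
\|\rho_D-\rho_{\tilde D}\|_{L^1}\geq\delta Z\quad\text{and}\quad\min\{\hat E(D),\hat E(\tilde D)\}\geq E_N+\delta Z^{7/3}.
\end{equation}
\end{thm}

Recall that $E_N$ itself is of order $Z^{7/3}$. Theorem \ref{main} follows from the next two results. The first holds for every molecule, and the second involves no genericity.

\begin{thm}\label{avoid}
For any $N$ and any nuclei there is a residual set $\mathcal G\subset\mathcal W$ such that every SCF sequence with $\Phi^0\in\mathcal G$ stays in $\mathcal U$, and $(D_{2k},D_{2k+1})$ does not converge to an unstable cycle.
\end{thm}

\begin{thm}\label{unstable}
For every $n$ there are $\delta>0$ and $Z_*$ such that the following holds if $Z\geq Z_*$ and $|N-Z|\leq\delta Z$. For every cycle that violates \eqref{macro}, and in particular for every fixed point of $T$, the operator $(T^2)'(D)$ has an eigenvalue greater than $3$.
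\end{thm}

It is natural to ask how far an atom must be ionized for the instability to disappear. Let $n=1$ and $R_1=0$, and put
$$\varrho_D(x):=Z^{-2}\rho_D(Z^{-1/3}x),\qquad(\rho,\sigma)_C:=\int\rho\,(v*\sigma),\qquad\|\rho\|_C^2:=(\rho,\rho)_C.$$
For $0<\lambda<1$ let $\rho_\lambda$ be the Thomas-Fermi density of mass $\lambda$ for a unit nuclear charge (see Section \ref{semi}). It is the limit of $\varrho_D$ for ground states $D$ as $Z\to\infty$ and $N/Z\to\lambda$. For a compactly supported weight $0\leq W\in L^{3/2}$ define
$$\Lambda[W]:=\sup_{0\neq u\in\dot H^1(\R^3;\R)}\frac{\min_{c\in\R}\int W(u-c)^2}{\int|\nabla u|^2},$$
and set $W_\lambda:=\pi^{-1}(6\pi^2\rho_\lambda)^{1/3}$. We shall see that $\Lambda[W_\lambda]$ is strictly increasing in $\lambda$ and passes the value $1$ at some $\lambda_c\in(1/3,1)$.

\begin{thm}\label{ions}
Let $n=1$, $Z\to\infty$ and $N/Z\to\lambda\in(0,1)$. For an SCF sequence put $d_k:=\|\varrho_{D_k}-\rho_\lambda\|_C$.

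(1) If $\lambda<\lambda_c$, there are $\delta>0$, $\theta<1$ and $\varepsilon_Z\to0$ such that, for large $Z$, every SCF sequence with $\Tr(hD_0)\leq0$ and $d_0\leq\delta$ satisfies
$$d_k\leq\theta^kd_0+\varepsilon_Z\quad\text{for all }k\geq0.$$
If $\lambda\leq1/3$, then $d_k\leq C(3/4)^k+\varepsilon_Z$ for all $k\geq1$ and all SCF sequences, whatever the initial function.

(2) If $\lambda>\lambda_c$, then for every $\delta>0$ there is $c>0$ with the following property. For large $Z$ there is a nonempty open set of $\Phi^0\in\mathcal W$ with $\Tr(hD_0)\leq0$ and $d_0\leq\delta$, all of whose SCF sequences satisfy
$$\|\varrho_{D_{k+1}}-\varrho_{D_k}\|_C\geq c\quad\text{for all }k\geq0.$$
\end{thm}

\begin{rem}
(a) Theorem \ref{ions} assumes no gap. Its first part concerns the leading order and does not exclude oscillations of size $\varepsilon_Z$. Theorem \ref{main} (1) assumes no gap along the sequence, but it does not cover limits at which the gap closes.

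(b) The constants $\delta$ and $Z_*$ come from a compactness argument, so we make no claim about any particular element. A rough numerical integration, on which nothing below depends, suggests that $\lambda_c$ is a little above $0.8$.

(c) The results concern the unmodified iteration. They show that some modification, such as the damping or level shifting used in practice, is necessary for heavy neutral systems.
\end{rem}

Results like Theorem \ref{avoid} are usually derived from the center-stable manifold theorem for maps that are local diffeomorphisms, at least almost everywhere \cite{LP,MB}. Here $T'$ is compact, so $T$ is nowhere a local diffeomorphism, and a priori an iterate of $T$ could map an open set into a stable manifold. We prove instead that taking preimages under $T$ never lowers the codimension of an analytic submanifold. For this we let $T$ act on orbitals that are merely square integrable, and we use orbitals that vanish on a dense open set to separate the exchange term from the direct term. The limit cycles need not be isolated or hyperbolic.

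The instability in Theorem \ref{unstable} is an atomic counterpart of the charge sloshing known from computations for solids (see e.g.\ \cite{WPH}). The difficulty is that $T'$ depends on the individual eigenvalues near the Fermi level, about which Thomas-Fermi theory says nothing. We therefore bound $T'$ from below variationally, by displacing the electrons along a vector field. Such trial motions are familiar from the theory of collective oscillations of finite Fermi systems. A radial displacement in the region where the Thomas-Fermi potential behaves like $|x|^{-4}$ gives an amplification factor close to $120/67$ per step.

The paper is arranged as follows. Section \ref{deriv} describes $T'$. Sections \ref{pre} and \ref{orb} contain the two ingredients of Theorem \ref{avoid}. Sections \ref{semi} and \ref{inst} treat the semiclassical limits of $T$ and $T'$, and Section \ref{resp} treats $\Lambda[W_\lambda]$. The theorems are proved in Section \ref{proofs}.

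\section{Derivative of the SCF map}\label{deriv}
Throughout, analytic means real-analytic, and codimensions are real. By the Hardy inequality, for $u,u'\in L^2$ and $\psi\in H^1$,
\begin{equation}\label{hardy}
\|v*(\bar u\psi)\|_\infty\leq2\|u\|\|\nabla\psi\|,\qquad\|G(|u\rangle\langle u'|)\psi\|\leq4\|u\|\|u'\|\|\nabla\psi\|.
\end{equation}
Approximation by test functions shows that $v*(\bar u\psi)$ is continuous and vanishes at infinity, and that $F(D)+\Delta$ is compact from $H^2$ to $L^2$ for every $D\in\mathcal P$. Thus $F(D)$ is selfadjoint on $H^2$ with essential spectrum $[0,\infty)$.

The set $\mathcal P$ is a separable analytic Hilbert manifold. If $\varphi_1,\dots,\varphi_N$ is an orthonormal basis of $\Ran D$, the tangent space $\mathcal T_D$ consists of the operators
$$X=\sum_i\big(|\chi_i\rangle\langle\varphi_i|+|\varphi_i\rangle\langle\chi_i|\big),\qquad\chi_i=X\varphi_i\perp\Ran D.$$
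Let $\mathcal T_D^1$ be the subspace on which all $\chi_i\in H^1$. For $\psi\in H^1$ we have
\begin{equation}\label{GX}
G(X)\psi=-\sum_i\big(v*(\bar\varphi_i\psi)\big)\chi_i+C_\psi\chi.
\end{equation}
Here $C_\psi$ is a compact real-linear map into $L^2$, because the kernels $\psi(x)v(x-y)\varphi_i(y)$ are square integrable.

By \eqref{hardy} the map $D\mapsto F(D)$ is analytic with values in the space $\mathcal B(H^2,L^2)$ of bounded operators. Hence $\mathcal U$ is open, and the Riesz projection $T(D)=(2\pi i)^{-1}\oint(z-F(D))^{-1}dz$ is analytic with values in $\mathcal P$ and in $\mathcal B(L^2,H^2)$. Let $\psi_j$ be orthonormal eigenfunctions spanning $\Ran T(D)$, with eigenvalues $\epsilon_j$. Because of the gap,
$$q_D(Y,Y'):=2\re\sum_j\langle Y\psi_j,(F(D)-\epsilon_j)Y'\psi_j\rangle$$
is an inner product on $\mathcal T^1_{T(D)}$ that is equivalent to the $H^1$ inner product. We write $q_D(Y):=q_D(Y,Y)$. The following formula for $T'$ is well known in finite dimensions (cf.\ \cite{CKL}).

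\begin{lem}\label{jac}
(i) For $D\in\mathcal U$ the operator $T'(D):\mathcal T_D\to\mathcal T^1_{T(D)}$ is compact, and
\begin{equation}\label{weak}
q_D(T'(D)X,Y)=-\Tr(G(X)Y),\qquad X\in\mathcal T_D,\ Y\in\mathcal T^1_{T(D)}.
\end{equation}

(ii) Let $(D,\tilde D)$ be a cycle, $X\in\mathcal T_D^1$, $\tilde X\in\mathcal T^1_{\tilde D}$ and $\Tr(G(X)\tilde X)\neq0$. Then $(T^2)'(D)$ has an eigenvalue not less than
$$\frac{(\Tr(G(X)\tilde X))^2}{q_{\tilde D}(X)\,q_D(\tilde X)}.$$
\end{lem}

\begin{proof}
Differentiation of the contour integral gives
$$(T'(D)X)\psi_j=-(F(D)-\epsilon_j)^{-1}(1-T(D))G(X)\psi_j,$$
which is \eqref{weak}. By \eqref{GX} the map $X\mapsto G(X)\psi_j$ is compact into $H^{-1}$, and the reduced resolvent is bounded from $H^{-1}$ to $H^1$. This proves (i).

Since $\Tr(G(X)Y)=\Tr(G(Y)X)$, \eqref{weak} shows that the adjoint of the compact operator $J:=T'(D):(\mathcal T^1_D,q_{\tilde D})\to(\mathcal T^1_{\tilde D},q_D)$ is $T'(\tilde D)$. Hence $\|J\|^2$ is an eigenvalue of $J^*J=(T^2)'(D)$, and (ii) follows from \eqref{weak}.
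\end{proof}

\section{Preimages of analytic submanifolds}\label{pre}
Let $c\geq1$ be an integer. A subset of a separable analytic Hilbert manifold is called \emph{$c$-thin} if it is covered by countably many embedded analytic submanifolds of codimension $c$. Such a set is meagre. The zero set of an analytic function $p\not\equiv0$ on a connected manifold is $1$-thin. Indeed, in a chart consider the countably many partial derivatives of $p$, of all orders, along an orthonormal basis. At each zero of $p$ one of them vanishes and has nonzero differential.

The goal of this section is the following lemma.

\begin{lem}\label{thin}
(i) If $\mathcal S\subset\mathcal P$ is $c$-thin, then so is $T^{-1}(\mathcal S)$.

(ii) The set $\mathcal Z:=\{D\in\mathcal P:\epsilon_N(D)=\epsilon_{N+1}(D)<0\}$ is $1$-thin.
\end{lem}

In the next three lemmas $\mathcal N\subset\mathcal P$ is an analytic submanifold of finite codimension, possibly an open set. The map $\Phi\mapsto D_\Phi$ is an analytic submersion on the open set of linearly independent tuples in $(L^2)^N$. Thus $\hat{\mathcal N}:=\{\Phi:D_\Phi\in\mathcal N\}$ is a submanifold of $(L^2)^N$ of finite codimension. We call $\Phi$ \emph{perforated} if it vanishes a.e.\ on a connected dense open subset of $\R^3$.

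\begin{lem}\label{dense}
The perforated tuples are dense in $\hat{\mathcal N}$. So are the tuples with support $\R^3$.
\end{lem}

\begin{proof}
Unions of thin tubes around the segments joining $0$ to the rational points give connected dense open sets $\Omega_m$ with $|\Omega_m|\to0$. Near a given $\Phi\in\hat{\mathcal N}$ write $\hat{\mathcal N}=\{g=0\}$ with a submersion $g$ into $\R^c$. Choose $\Theta_1,\dots,\Theta_c$ so that the vectors $g'(\Phi)\Theta_l$ span $\R^c$. The maps
$$t\mapsto g\Big(1_{\R^3\setminus\Omega_m}\big(\Phi+\textstyle\sum_lt_l\Theta_l\big)\Big)$$
converge in $C^1$ near $0\in\R^c$ to a local diffeomorphism that vanishes at $0$. They therefore have zeros $t^{(m)}\to0$, which proves the first claim.

The tuples vanishing on a given ball form a closed subset of $\hat{\mathcal N}$. It has empty interior, since the tangent spaces of $\hat{\mathcal N}$ have finite codimension. The second claim follows from Baire's theorem.
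\end{proof}

\begin{lem}\label{split}
Let $Y(D)=\sum_j(|w_j\rangle\langle\psi_j|+|\psi_j\rangle\langle w_j|)$ be a finite sum with continuous maps $w_j,\psi_j:\mathcal N\to H^2$. Suppose that $\Tr(G(X)Y(D))=0$ for all $D\in\mathcal N$ and all $X\in\mathcal T_D$. Then $K(Y)D=0$ and $\rho_Y=0$ on $\mathcal N$.
\end{lem}

\begin{proof}
The assumption means that $G(Y)$ leaves $\Ran D$ invariant. Put $U:=v*\rho_Y$. For each $\Phi\in\hat{\mathcal N}$ there is thus a matrix $C$ with $U\Phi-K(Y)\Phi=C\Phi$. We have
\begin{equation}\label{MB}
\begin{gathered}
K(Y)\varphi_i=\sum_j(M_{ij}w_j+B_{ij}\psi_j),\\
M_{ij}:=v*(\bar\psi_j\varphi_i),\qquad B_{ij}:=v*(\bar w_j\varphi_i),
\end{gathered}
\end{equation}
so $K(Y)\Phi$ is a continuous function of $x$. If $\Phi$ is perforated, this function vanishes on a dense set, hence everywhere. By Lemma \ref{dense} and continuity in $\Phi$, we get $K(Y)\Phi=0$ on all of $\hat{\mathcal N}$.

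Consequently $U\Phi=C\Phi$. If $\Phi$ has support $\R^3$, then $U(x)$ is an eigenvalue of $C$ for a dense set of $x$. Since $U$ is continuous and vanishes at infinity, $U=0$, and so $\rho_Y=0$. Lemma \ref{dense} extends this to all $\Phi$.
\end{proof}

\begin{lem}\label{nondeg}
Let $\mathcal N\subset\mathcal U$. Let $\eta$ be an analytic map from $\mathcal N$ to the Hilbert-Schmidt operators, with compact derivative at each point, such that $\eta(D)\in\mathcal T_{T(D)}$. If $\Tr(\eta(D)\,T'(D)X)=0$ for all $D\in\mathcal N$ and all $X\in\mathcal T_D$, then $\eta=0$.
\end{lem}

\begin{proof}
\textbf{Step 1.} The claim is local, so we may choose an orthonormal basis $\psi_j(D)\in H^2$ of $\Ran T(D)$ that is analytic in $D$. With $F=F(D)$ and the contour that defines $T(D)$, put
$$Y:=-\frac1{2\pi i}\oint(z-F)^{-1}\eta\,(z-F)^{-1}dz\in\mathcal T^1_{T(D)},\qquad w_j:=Y\psi_j.$$
The $w_j$ are analytic with values in $H^2$ and are orthogonal to all $\psi_k$. With $\epsilon_{kj}:=\langle\psi_k,F\psi_j\rangle$ we have
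\begin{equation}\label{eqs}
F\psi_j=\sum_k\epsilon_{kj}\psi_k,\qquad Fw_j=\sum_k\epsilon_{kj}w_k+\eta\psi_j.
\end{equation}
It suffices to prove that all $w_j$ vanish. By \eqref{weak} and \eqref{eqs}, $\Tr(G(X)Y)=-\Tr(\eta\,T'(D)X)=0$. Regarding $\psi$ and $w$ as column vectors, we obtain from Lemma \ref{split}, in the notation \eqref{MB},
\begin{equation}\label{first}
Mw+B\psi=0,\qquad\rho_Y=0\qquad\text{on }\hat{\mathcal N}.
\end{equation}

\textbf{Step 2.} We show that
\begin{equation}\label{second}
M(x)B(x)^*+B(x)M(x)^*=0\quad\text{for all }x\in\R^3\text{ and }\Phi\in\hat{\mathcal N}.
\end{equation}
This property does not depend on the basis $\Phi$ of $\Ran D$, so let $\Phi$ be orthonormal. The tangent vectors to $\hat{\mathcal N}$ at $\Phi$ whose components are orthogonal to $\Ran D$ form a closed real subspace of finite codimension. Given $\zeta\in C_c^\infty(\R^3;\mathbb C^N)$, this subspace therefore contains vectors $\chi=e^{imx_1}\zeta+o(1)$, where $m\to\infty$ and the error is in $L^2$.

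Let a dot denote the derivative in the direction $\chi$. Since $\chi\rightharpoonup0$, we have $\dot\psi,\dot w\rightharpoonup0$ in $H^2$ and $\dot M,\dot B\rightharpoonup0$ in $H^2_{\rm loc}$, while $\dot\eta\to0$ in norm. Differentiate \eqref{eqs} and the definitions of $M$ and $B$. By \eqref{GX} and the compactness of $F+\Delta$, the following hold up to errors tending to $0$ in $L^2_{\rm loc}$:
$$-\Delta\dot\psi=M^*\chi,\quad-\Delta\dot w=B^*\chi,\quad-\Delta\dot M=4\pi\chi\psi^*,\quad-\Delta\dot B=4\pi\chi w^*.$$
Now apply $-\Delta$ to $M\dot w+B\dot\psi+\dot Mw+\dot B\psi=0$. The dotted functions tend to $0$ strongly in $L^\infty_{\rm loc}\cap W^{1,3}_{\rm loc}$, and the other factors lie in $H^2_{\rm loc}$. So only the terms with both derivatives on a dotted function remain, and
$$(MB^*+BM^*+4\pi\rho_Y)\chi\to0\quad\text{in }L^2_{\rm loc}.$$
As $\rho_Y=0$, this gives $(MB^*+BM^*)\zeta=0$, and \eqref{second} follows.

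\textbf{Step 3.} Let $\Phi\in\hat{\mathcal N}$ vanish on a connected dense open set $\Omega$. Fix $i$ and put
$$P(x,y):=\sum_j\big(M_{ij}(x)w_j(y)+B_{ij}(x)\psi_j(y)\big).$$
This function is continuous, and it is harmonic in $x\in\Omega$. We claim that $P=0$.

Fix $x_0\in\Omega$ and a multi-index $\alpha$. Let $\mathcal C$ be the space of $L^2$ functions with compact support in $\R^3\setminus\{x_0\}$. Vary only $\varphi_i$, in a direction $\chi\in\mathcal C$ tangent to $\hat{\mathcal N}$. Then
$$\dot M_{ij}=v*(\bar\psi_j\chi)+v*(\overline{\dot\psi_j}\varphi_i),$$
and similarly for $\dot B_{ij}$. Since $\varphi_i=0$ near $x_0$, each derivative of the last term at $x_0$ is $O(\|\chi\|)$. Differentiating the $(i,i)$ entry of \eqref{second} and applying $\partial_x^\alpha$ at $x_0$, we get
$$\Big|\re\int k_\alpha\bar\chi\Big|\leq C_\alpha\|\chi\|,\qquad k_\alpha(y):=\partial_x^\alpha\frac{P(x,y)}{|x-y|}\Big|_{x=x_0}.$$
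Tangency amounts to finitely many bounded linear conditions on $\chi$. So the bound holds, with a larger constant, on all of $\mathcal C$. Hence $k_\alpha\in L^2$ for all $x_0\in\Omega$ and all $\alpha$.

Suppose that $P$ does not vanish on $\Omega\times\Omega$. Let $d$ be the minimum over $y\in\Omega$ of the order of vanishing of $P(\cdot,y)$ at $y$. It is finite because $\Omega$ is connected. Let it be attained at $x_0$, and let $p\neq0$ be the homogeneous part of degree $d$ of $z\mapsto P(x_0+z,x_0)$. In the Taylor expansion of $P(\cdot,y)$ at $y$, the terms of degree less than $d$ vanish and the coefficients are continuous in $y$. Thus for $|\alpha|=d+1$,
$$k_\alpha(x_0-z)=\partial_z^\alpha\big(p(z)/|z|\big)+o(|z|^{-2})\quad\text{as }z\to0.$$
The main term is homogeneous of degree $-2$. Since $k_\alpha\in L^2$, it vanishes for every such $\alpha$. Then $p(z)/|z|$ is a polynomial, which is impossible for $p\neq0$. So $P=0$ on $\Omega\times\Omega$, and by continuity everywhere.

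Taking the inner product of $P(x,\cdot)$ with $\psi_j$ gives $B_{ij}=0$, that is, $\bar w_j\varphi_i=0$. By Lemma \ref{dense} this holds on all of $\hat{\mathcal N}$. It follows that $w_j=0$ when $\Phi$ has support $\R^3$, and hence for all $\Phi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
(i) We may assume that $\mathcal S=\{g=0\}$, where $g$ is an analytic submersion from an open subset of $\mathcal P$ to $\R^c$. Put $p:=g\circ T$. We claim that $p$ cannot vanish on a nonempty analytic submanifold $\mathcal N$ of codimension less than $c$.

Otherwise $p'(D):\mathcal T_D\to\R^c$ has rank less than $c$ for $D\in\mathcal N$. After shrinking $\mathcal N$ the rank is constant, and there is an analytic map $a:\mathcal N\to\R^c\setminus\{0\}$ with $a(D)\cdot p'(D)=0$. Put $\eta(D):=\sum_la_l(D)\nabla g_l(T(D))$, with gradients in the Hilbert-Schmidt metric. Then $\eta\neq0$, and its derivative is compact because $T'$ is. This contradicts Lemma \ref{nondeg}.

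Now suppose that $\{p=0\}$ is covered by countably many connected submanifolds of codimension $j<c$ of the domain of $p$, as it is for $j=0$. On each of them some component of $p$ is not identically zero, so its zeros are $1$-thin there. Hence $\{p=0\}$ is $(j+1)$-thin, and (i) follows by induction.

(ii) By separability it suffices to consider, near a point $D_*\in\mathcal Z$, those points of $\mathcal Z$ at which $\epsilon_N$ has the same multiplicity $d\geq2$ as at $D_*$. Let $\Pi(D)$ be the spectral projection of $F(D)$ for the $d$ eigenvalues near $\epsilon_N(D_*)$. These points are zeros of the analytic function $d\Tr((F\Pi)^2)-(\Tr F\Pi)^2$.

If this function vanished near $D_*$, then $F\Pi=\epsilon_N\Pi$ there, and $\Pi G(X)\Pi$ would be a multiple of $\Pi$ for every $X\in\mathcal T_D$. Apply Lemma \ref{split} to $|\psi'\rangle\langle\psi|+|\psi\rangle\langle\psi'|$, where $\psi,\psi'$ are continuous orthogonal sections of $\Ran\Pi$. It gives $\re\bar\psi\psi'=0$ pointwise. Take $\psi,\psi'$ orthonormal and use also the pairs $(\psi,i\psi')$ and $(\psi+\psi',\psi-\psi')$. We find $\bar\psi\psi'=0$ and $|\psi|=|\psi'|$ pointwise, a contradiction.
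\end{proof}

\section{Orbits near an unstable fixed point}\label{orb}
Center-stable manifolds are in general not analytic, so Lemma \ref{thin} does not apply to them. We use instead the strong stable manifolds of individual orbits, which are analytic. They are constructed by the Lyapunov-Perron method.

\begin{lem}\label{saddle}
Let $S$ be an analytic map from a neighborhood of $0$ in a real Hilbert space $\mathcal Y$ into $\mathcal Y$. Suppose that $S(0)=0$ and that $J:=S'(0)$ is compact and has an eigenvalue of modulus greater than $1$. Then for small $r>0$ the set
$$\mathcal S:=\{p:\|S^j(p)\|\leq r\text{ for all }j\geq0\}$$
has the following property. Let $\Psi$ be an analytic map from a separable analytic Hilbert manifold to $\mathcal Y$ under which, for every $c\geq1$, preimages of $c$-thin sets are $c$-thin. Then $\Psi^{-1}(\mathcal S)$ is nowhere dense.
\end{lem}

\begin{proof}
\textbf{Step 1.} Choose $0<\theta'<\theta<1<\vartheta$ so that $J$ has no eigenvalue with modulus in $[\theta',\theta]\cup\{\vartheta\}$ and has one with modulus greater than $\vartheta$. For $\beta\in\{\theta',\theta,\vartheta\}$ let $\pi_\beta$ be the spectral projection of $J$ for $\{|z|<\beta\}$. Let $\ell_\beta$ be the space of sequences $(y_j)_{j\geq0}$ in $\mathcal Y$ with finite norm $\sup_j\beta^{-j}\|y_j\|$. Consider the map
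\begin{equation}\label{LP}
\ell_\beta\to\Ran\pi_\beta\times\ell_\beta,\qquad y\mapsto\big(\pi_\beta y_0,(y_{j+1}-J_jy_j)_{j\geq0}\big).
\end{equation}
For $J_j=J$ it is an isomorphism: one solves forward on $\Ran\pi_\beta$ and backward on $\ker\pi_\beta$. So there is $\varepsilon>0$ such that it is an isomorphism, with uniformly bounded inverse, whenever $\sup_j\|J_j-J\|\leq\varepsilon$. Take $r$ so small that $S$ has a bounded holomorphic extension to the complex ball of radius $2r$, with $\|S'-J\|\leq\varepsilon$ there.

For $p\in\mathcal S$ let $\mathcal Y_\beta(p)$ be the set of $y_0$ with $((S^j)'(p)y_0)_j\in\ell_\beta$. By \eqref{LP} with $J_j=S'(S^j(p))$, it is the graph of a bounded map $\Gamma_\beta(p):\Ran\pi_\beta\to\ker\pi_\beta$, and
\begin{equation}\label{decay}
\|(S^j)'(p)y_0\|\leq C\beta^j\|y_0\|\quad\text{for }y_0\in\mathcal Y_\beta(p).
\end{equation}
Thus $\mathcal Y_{\theta'}(p)=\mathcal Y_\theta(p)\subset\mathcal Y_\vartheta(p)\neq\mathcal Y$, and $\mathcal Y_\theta(p)$ has finite codimension $c:=\dim\ker\pi_\theta$. Subtracting the equations for $p,p'\in\mathcal S$ gives
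$$\|\Gamma_\theta(p)-\Gamma_\theta(p')\|\leq C\sup_j(\theta'/\theta)^j\|S'(S^j(p))-S'(S^j(p'))\|,$$
so $\Gamma_\theta$ is continuous on $\mathcal S$.

Fix $p\in\mathcal S$. By the Cauchy estimates the equations $y_{j+1}=S(S^j(p)+y_j)-S^{j+1}(p)$ are analytic near $0\in\ell_\theta$. By \eqref{LP} and the implicit function theorem, their small solutions are analytic functions of $\pi_\theta y_0$. Hence for some $r'>0$ the set
$$\mathcal V(p):=\{p':\|S^j(p')-S^j(p)\|\leq r'\theta^j\text{ for all }j\geq0\}$$
is contained in an analytic graph of codimension $c$.

\textbf{Step 2.} The set $\Psi^{-1}(\mathcal S)$ is closed. Suppose that it contains a nonempty open set $O$, which we identify with an open subset of a Hilbert space. For $p,p'\in\mathcal S$ the sequence $y_j=S^j(p')-S^j(p)$ lies in $\ell_\vartheta$ and solves $y_{j+1}=J_jy_j$, where $J_j$ is an average of $S'$. Therefore $\|y_j\|\leq C\vartheta^j\|y_0\|$. Passing to the limit in difference quotients, we find $\Ran\Psi'(x)\subset\mathcal Y_\vartheta(\Psi(x))$ for $x\in O$. Consequently the continuous family of operators
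$$A(x):=\big(1-\pi_\theta-\Gamma_\theta(\Psi(x))\pi_\theta\big)\Psi'(x)$$
has rank less than $c$ everywhere on $O$.

Place the origin at a point where the rank takes its maximal value $s<c$. Write $x=(x',z)$, with $x'\in\ker A(0)$ and $z$ in a complement identified with $\R^s$. Near $0$ the kernel of $A(x)$ is the graph of a bounded map $\kappa(x):\ker A(0)\to\R^s$ that is continuous in $x$. For every small $x'$, Peano's theorem gives a solution on $[0,1]$ of
$$\dot z=\kappa(tx',z)x',\qquad z(0)=0.$$
The velocity of the curve $p(t):=\Psi(tx',z(t))$ lies in $\mathcal Y_\theta(p(t))$. By \eqref{decay} we get $\|S^j(p(1))-S^j(p(0))\|\leq C\theta^j\|x'\|$. So for small $x'$ the point $(x',z(1))$ belongs to the $c$-thin set $\Psi^{-1}(\mathcal V(\Psi(0)))$.

The image of this set under $(x',z)\mapsto x'$ thus contains a ball. But on a submanifold of codimension $c$ this projection is a Fredholm map of index $s-c<0$, and its image is meagre by the Sard-Smale theorem \cite{Sm}. This contradicts Baire's theorem.
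\end{proof}

\section{Semiclassical limit of an SCF step}\label{semi}
We now consider sequences of systems with $n$ fixed, $Z\to\infty$ and $N/Z\to\lambda\in(0,1]$. The positions and charges may vary arbitrarily along the sequence. Put $\hbar:=Z^{-1/3}$ and $\tau:=\hbar^3\Tr$. We measure lengths in units of $Z^{-1/3}$, divide $h,F,G$ by $Z^{4/3}$, divide $E,\hat E,E_N$ by $Z^{7/3}$, and keep the same letters. Then
$$h=-\hbar^2\Delta-V,\qquad G(X)=v*\varrho_X-\hbar^3K(X),\qquad\varrho_X=\hbar^3\rho_X,$$
where $V=\sum_lz_lv(\cdot-r_l)$ and $\sum_lz_l=1$. In $E$ and $\hat E$ the trace is replaced by $\tau$. We write $\|X\|_\hbar^2:=\tau(X^*X)$. For selfadjoint $X$ and $Y$ the Hardy inequality gives
\begin{equation}\label{exch}
\hbar^3|\tau(K(X)Y)|=\hbar^3|\tau(K(Y)X)|\leq2\hbar^2\|X\|_\hbar\|\hbar\nabla Y\|_\hbar.
\end{equation}

A sequence of operators $0\leq\gamma\leq1$ is called \emph{bounded} if $\tau((1-\hbar^2\Delta)\gamma)\leq C$. By \eqref{exch}, exchange energies between bounded sequences are $O(\hbar^2)$. The Lieb-Thirring inequality $\int\varrho_\gamma^{5/3}\leq C\tau(-\hbar^2\Delta\gamma)$ shows that $\varrho_\gamma$ is then bounded in $L^1\cap L^{5/3}$. Moreover
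$$\int V\varrho_\gamma\leq\|v*\varrho_\gamma\|_\infty\leq C(\|\varrho_\gamma\|_1+\|\varrho_\gamma\|_{5/3}).$$
Hence projections $D\in\mathcal P$ with $\tau(hD)\leq0$ are bounded. This includes all successors, because $G\geq0$. We also note that on bounded subsets of $L^{5/3}$, convergence in $L^1$ implies convergence in $L^{6/5}$ and thus in $\|\cdot\|_C$.

We use the following facts from Thomas-Fermi theory \cite{LS2,L1}. Let $c_0:=\frac35(6\pi^2)^{2/3}$ and
$$\mathcal E(\rho,\tilde\rho):=\int(c_0\rho^{5/3}-V\rho)+\int(c_0\tilde\rho^{5/3}-V\tilde\rho)+(\rho,\tilde\rho)_C.$$
For $0<\lambda\leq1$, the minimum $e(\lambda)$ of $\frac12\mathcal E(\rho,\rho)$ over $\rho\geq0$ of mass $\lambda$ is attained at a unique $\rho_\lambda$. It satisfies
$$\rho_\lambda=(6\pi^2)^{-1}(\phi_\lambda)_+^{3/2},\qquad\phi_\lambda:=V-v*\rho_\lambda-\mu_\lambda,$$
with $\mu_1=0$ and $\mu_\lambda>0$ for $\lambda<1$. The potential $\phi^{(z)}$ of the neutral atom of charge $z$ increases with $z$. With $c_S:=(18\pi)^2$ it satisfies $0<\phi^{(z)}\leq\min\{z|x|^{-1},c_S|x|^{-4}\}$, and $|x|^4\phi^{(z)}\to c_S$ as $|x|\to\infty$. For molecules,
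\begin{equation}\label{teller}
\max_l\phi^{(z_l)}(x-r_l)\leq\phi_1(x)\leq\sum_l\phi^{(z_l)}(x-r_l).
\end{equation}
For an atom and $\lambda<1$, the function $\phi_\lambda$ is radial and positive exactly on a ball, and $\phi_\lambda\to\phi_1$ pointwise as $\lambda\to1$. Below we always have $\lambda=1$ or $n=1$.

The passage to phase space is the coherent state method of \cite{L1}. Let $d\omega:=(2\pi)^{-3}dx\,d\xi$ and $g_{x,\xi}(y):=(\pi\hbar)^{-3/4}e^{-|y-x|^2/(2\hbar)+i\xi\cdot y/\hbar}$, and put
$$m_\gamma(x,\xi):=\langle g_{x,\xi},\gamma g_{x,\xi}\rangle,\qquad\Gamma(f):=\hbar^{-3}\int f\,|g_{x,\xi}\rangle\langle g_{x,\xi}|\,d\omega.$$
Both maps preserve the bounds $0$ and $1$ and the mass. They change the kinetic energy by $\frac32\hbar$ times the mass, and they convolve the density with $j_\hbar(y):=(\pi\hbar)^{-3/2}e^{-|y|^2/\hbar}$. Since
\begin{equation}\label{smear}
\|v*(\rho-\rho*j_s)\|_\infty\leq\|v-v*j_s\|_{5/2}\|\rho\|_{5/3}=Cs^{1/10}\|\rho\|_{5/3},
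\end{equation}
the convolution changes all potential energies of bounded sequences by $o(1)$.

Among functions $0\leq m\leq1$ with density $\rho$, the integral $\int\xi^2m\,d\omega$ is minimized by $f_\rho:=1_{\{|\xi|^3<6\pi^2\rho(x)\}}$, and the minimum is $c_0\int\rho^{5/3}$. Together with the convexity of $\rho^{5/3}$ and the Thomas-Fermi equation, this gives for bounded $D\in\mathcal P$ the first of the inequalities
\begin{equation}\label{energy}
\hat E(D)\geq e(\lambda)+\tfrac12\|\varrho_D-\rho_\lambda\|_C^2-o(1),\qquad E_N\leq e(\lambda)+o(1).
\end{equation}
For the second we use Lieb's principle \cite{L2} that $E_N\leq\hat E(\gamma)$ whenever $0\leq\gamma\leq1$ and $\Tr\gamma=N$. We apply it to $\gamma=\Gamma(f_\rho)$ with $\rho=N(\lambda Z)^{-1}\rho_\lambda$.

\begin{lem}\label{step}
Let $D\in\mathcal P$ be bounded and let $D'$ be a successor of $D$. Let $\phi=V-v*\rho^\circ-\mu$, where $\mu\in\R$, $\rho^\circ\in L^1\cap L^{5/3}$ and $\phi_+\in L^1\cap L^{5/2}$ remain bounded. Suppose that $\rho:=(6\pi^2)^{-1}\phi_+^{3/2}$ has mass $\lambda$. Then, with $H:=\xi^2-\phi(x)$,
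\begin{equation}\label{bath}
\int|H|\,|m_{D'}-f_\rho|\,d\omega+(\varrho_D-\rho^\circ,\varrho_{D'}-\rho)_C\leq o(1).
\end{equation}
If moreover $\|\varrho_D-\rho^\circ\|_C\to0$, then $\|\varrho_{D'}-\rho\|_C\to0$ and $\|D'-\Gamma(f_\rho)\|_\hbar\to0$.
\end{lem}

\begin{proof}
Write $f=f_\rho=1_{\{H<0\}}$ and $m=m_{D'}$. The projection $D'$ minimizes $\tau(F(D)\gamma)$ over all $0\leq\gamma\leq1$ with $\Tr\gamma\leq N$. Compare it with $\gamma=s\Gamma(f)$, where $s=\min\{1,N/(\lambda Z)\}\to1$. This gives
$$\int(\xi^2-V+v*\varrho_D)(m-f)\,d\omega\leq o(1).$$
Since $\int(m-f)d\omega\to0$ and $H(m-f)=|H||m-f|$, \eqref{bath} follows.

If $\|\varrho_D-\rho^\circ\|_C\to0$, the first term in \eqref{bath} tends to $0$. For $\varepsilon>0$,
$$\omega(\{-\varepsilon<H<0\})=(6\pi^2)^{-1}\int\big(\phi_+^{3/2}-(\phi-\varepsilon)_+^{3/2}\big)\leq C\varepsilon^{1/2}\int\phi_+.$$
Hence $\int f(1-m)d\omega\to0$, and by comparison of the masses $\int|m-f|d\omega\to0$. This gives the convergence of the densities. Finally,
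$$\|D'-\Gamma(f)\|_\hbar^2\leq\int(m+f-2mf)\,d\omega=\int|m-f|\,d\omega\to0.\qedhere$$
\end{proof}

\section{Instability near the neutral Thomas-Fermi density}\label{inst}

\begin{lem}\label{key}
Let $N/Z\to1$, and let $(D,\tilde D)$ be cycles such that $\|\varrho_D-\rho_1\|_C\to0$ or $\|\varrho_{\tilde D}-\rho_1\|_C\to0$. Then along a subsequence $(T^2)'(D)$ has an eigenvalue greater than $3$.
\end{lem}

\begin{proof}
\textbf{Step 1.} We first identify a local limit. Apply Lemma \ref{step} twice with $\phi=\phi_1$, which is allowed by \eqref{teller}. It shows that both $D$ and $\tilde D$ differ from $\Gamma(f_{\rho_1})$ by $o(1)$ in $\|\cdot\|_\hbar$.

We may assume that $z_1\geq1/n$ and $r_1=0$. Along a subsequence each $r_l$ converges or tends to infinity. Let $\mathcal R$ be the set of finite limits. By \eqref{teller} and elliptic estimates, along a further subsequence $\phi_1$ converges in $C^\infty_{\rm loc}(\R^3\setminus\mathcal R)$ to a solution $\phi$ of
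\begin{equation}\label{TF}
\Delta\phi=\tfrac2{3\pi}\phi^{3/2},
\end{equation}
with $\phi^{(1/n)}\leq\phi\leq C\sum_{r\in\mathcal R}\min\{|x-r|^{-1},|x-r|^{-4}\}$.

For $C'>0$ the function $c_S|x|^{-4}(1+C'|x|^{-1/2})$ is a supersolution of \eqref{TF}, because $12+\frac{63}4t\leq12(1+t)^{3/2}$ for $t\geq0$. By the maximum principle it dominates $\phi$ outside a large ball if $C'$ is large. Hence $|x|^4\phi\to c_S$. Using \eqref{TF} again, we obtain
\begin{equation}\label{somm}
\ell^4\phi(\ell x)\to c_S|x|^{-4}\quad\text{in }C^1_{\rm loc}(\R^3\setminus\{0\})\text{ as }\ell\to\infty.
\end{equation}

Put $H:=\xi^2-\phi(x)$ and $f:=1_{\{H<0\}}$. Let $\Op(k)$ be the Weyl quantization of $k$. Its kernel is $\hbar^{-3}\check k(\frac{x+y}2,\frac{x-y}\hbar)$, where $\check k(x,s):=(2\pi)^{-3}\int k(x,\xi)e^{is\cdot\xi}d\xi$, and $\|\Op(k)\|_\hbar=\|k\|_{L^2(d\omega)}$. For compact $Q\subset\R^3$, bounding the square of the Hilbert-Schmidt norm by the product of the operator norm and the trace norm gives
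$$\|1_Q\Gamma(f_{\rho_1}-f)\|_\hbar^2\leq\int|f_{\rho_1}-f|\,\|1_Qg_{x,\xi}\|\,d\omega\to0.$$
Here we used that $\phi_1^{3/2}$ is bounded in $L^1$ and converges to $\phi^{3/2}$ in $L^1_{\rm loc}$. The Weyl symbol of $\Gamma(f)$ is a Gaussian mollification of $f$, which tends to $f$ in $L^2$. Therefore
\begin{equation}\label{local}
\|1_Q(D-\Op(f))\|_\hbar+\|1_Q(\tilde D-\Op(f))\|_\hbar\to0.
\end{equation}

\textbf{Step 2.} Next we construct a classical unstable mode. Let $W:=\pi^{-1}\phi^{1/2}$. On the Fermi surface $\{H=0\}$ the Liouville measure is
$$d\nu:=\delta(H)\,d\omega=(4\pi)^{-1}W(x)\,dx\,d\hat\xi,$$
where $d\hat\xi$ is the normalized measure on the sphere $|\xi|^2=\phi(x)$. For a smooth real symbol $a$ whose support in $x$ is compact and avoids $\mathcal R$, define
$$\mathcal Lk:=\partial_\xi a\cdot\partial_xk-\partial_xa\cdot\partial_\xi k,\qquad g:=-\mathcal LH,$$
$$I:=\int g^2\,d\nu,\qquad\sigma(x):=\frac{W(x)}{4\pi}\int g\,d\hat\xi.$$
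As distributions, $(\mathcal Lf)\,d\omega=g\,d\nu$. Hence
\begin{equation}\label{parts}
\int f\,\mathcal L(\mathcal LH)\,d\omega=I,\qquad-\int f\,\mathcal Lu\,d\omega=\int u\sigma\quad\text{for }u=u(x).
\end{equation}
We claim that $a$ can be chosen with $\check a\in C_c^\infty((\R^3\setminus\mathcal R)\times\R^3)$ and
\begin{equation}\label{mode}
\|\sigma\|_C^2>\tfrac74I>0.
\end{equation}

First take $a=b(x)\cdot\xi$. Then
$$g=b\cdot\nabla\phi+2\sum_{i,j}\xi_i\xi_j\partial_ib_j,\qquad\sigma=\operatorname{div}(\rho b),\quad\rho:=\frac{W\phi}{6\pi}.$$
Suppose for the moment that $\phi=c_Sr^{-4}$ with $r=|x|$, so that $W=18r^{-2}$. Let $b=\beta(r)x$, where $\beta=r^{7/2}\zeta(\varepsilon\log r)$ and $0\neq\zeta\in C_c^\infty(\R)$. The quantity $J:=(4\pi)^{-1}\int W\phi^2\beta^2dx$ is a positive constant times $\varepsilon^{-1}$. Since $\rho b$ is a gradient field,
$$\|\sigma\|_C^2=4\pi\int\rho^2|b|^2dx=8J.$$
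Let $t$ be the cosine of the angle between $x$ and $\xi$. On the Fermi surface
$$g=2\phi\,(r\beta't^2-\beta)=\phi\beta\,(7t^2-2)+2\varepsilon\phi\,r^{7/2}\zeta'(\varepsilon\log r)\,t^2.$$
The spherical mean of $(7t^2-2)^2$ is $\frac{49}5-\frac{28}3+4=\frac{67}{15}$, so $I=\frac{67}{15}J+O(1)$. Thus $\|\sigma\|_C^2/I\to\frac{120}{67}>\frac74$ as $\varepsilon\to0$. Fix a small $\varepsilon$.

Now return to the true $\phi$. The ratio $\|\sigma\|_C^2/I$ for the pair $\phi,\,b(\cdot/\ell)$ equals that for the pair $\ell^4\phi(\ell\,\cdot),\,b$. By \eqref{somm} it exceeds $7/4$ for large $\ell$. Finally multiply $a$ by $\vartheta(\varepsilon'\xi)$, where $\vartheta$ is real, $\vartheta(0)=1$ and $\hat\vartheta\in C_c^\infty$. For small $\varepsilon'$ this changes $g$ uniformly little on the Fermi surface. The claim follows.

\textbf{Step 3.} We now quantize this mode. Let $A:=\Op(a)$ and $\mathcal AY:=i\hbar^{-1}[A,Y]$. Let $Q\subset\R^3\setminus\mathcal R$ be a compact neighborhood of the support of $a$ in $x$. For small $\hbar$ the kernel of $A$ is smooth and supported in the interior of $Q\times Q$, and $\|A\|+\|\hbar\nabla A\|\leq C$ by Schur's test.

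We have $\mathcal A\Op(k)=\Op(\mathcal L_\hbar k)$, where $\mathcal L_\hbar$ is the Moyal bracket with $a$. On the Fourier side it is obtained from $\mathcal L$ by replacing the symplectic product $p$ of the frequencies of $a$ and $k$ by $2\hbar^{-1}\sin(\hbar p/2)$. Since $a$ is a Schwartz function, this gives the following facts.
\begin{itemize}
\item $\mathcal L_\hbar$ is antisymmetric, and $\mathcal L_\hbar\xi^2=\mathcal L\xi^2$.
\item $\mathcal L_\hbar:H^1(\R^6)\to L^2(\R^6)$ is uniformly bounded and tends strongly to $\mathcal L$.
\item $\hbar\mathcal L_\hbar$ is uniformly bounded on $L^2(\R^6)$ and tends strongly to $0$.
\end{itemize}
For $u=u(x)$ the kernel of the commutator gives
\begin{equation}\label{pot}
(\mathcal L_\hbar u)^\vee(x,s)=-i\check a(x,s)\int_{-1/2}^{1/2}s\cdot\nabla u(x+t\hbar s)\,dt.
\end{equation}
In particular $\|\mathcal L_\hbar u\|_{H^j(\R^6)}\leq C\|\nabla u\|_{H^j(Q)}$ for $j=0,1$.

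Our test vectors are $X:=\mathcal AD\in\mathcal T_D^1$ and $\tilde X:=\mathcal A\tilde D\in\mathcal T^1_{\tilde D}$. Let $\varphi_j$ be orthonormal eigenfunctions of $F(\tilde D)$ that span $\Ran D$, with eigenvalues $\epsilon_j$. Then
\begin{equation}\label{dc}
\Tr(F(\tilde D)\mathcal A^2D)=2\hbar^{-2}\sum_j\langle A\varphi_j,(F(\tilde D)-\epsilon_j)A\varphi_j\rangle=q_{\tilde D}(X),
\end{equation}
because the components of $A\varphi_j$ in $\Ran D$ contribute $\sum_{i,j}(\epsilon_i-\epsilon_j)|\langle\varphi_i,A\varphi_j\rangle|^2=0$. We shall prove that
\begin{equation}\label{limits}
\hbar^3q_{\tilde D}(X)\to I,\qquad\hbar^3q_D(\tilde X)\to I,\qquad\tau(G(X)\tilde X)\to\|\sigma\|_C^2.
\end{equation}
Since $(7/4)^2>3$, the lemma then follows from \eqref{mode} and Lemma \ref{jac} (ii). By symmetry we need only prove the first and third limits.

The exchange terms do not contribute to them. Indeed, by \eqref{local},
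$$\|\hbar X\|_\hbar\leq2\|A\|\,\|1_Q(D-\Op(f))\|_\hbar+\|\hbar\mathcal L_\hbar f\|_{L^2(d\omega)}\to0,$$
and hence $\|\hbar^2\mathcal A^2D\|_\hbar\to0$. Both $\|\hbar\nabla\tilde D\|_\hbar$ and $\|\hbar\nabla(\hbar\tilde X)\|_\hbar$ are bounded. So \eqref{exch} shows that $\hbar^3\tau(K(\tilde D)\mathcal A^2D)$ and $\hbar^3\tau(K(X)\tilde X)$ tend to $0$.

\textbf{Step 4.} We show that $U:=v*\varrho_{\tilde D}-V$ is bounded in $H^2(Q)$. Take $\chi\in C_c^\infty(\R^3\setminus\mathcal R)$ equal to $1$ near $Q$. Let $\psi_j$ be orthonormal eigenfunctions of $F(D)$ that span $\Ran\tilde D$, with eigenvalues $\tilde\epsilon_j<0$. We have
$$(-\hbar^2\Delta-\tilde\epsilon_j)(\chi\psi_j)=\chi(V-G(D))\psi_j-\hbar^2[\Delta,\chi]\psi_j,$$
and $0\leq G(D)\leq v*\varrho_D\leq C$. With $P:=1-\hbar^2\Delta$ it follows that $\|P\chi\psi_j\|\leq C(1+\|\hbar\nabla\psi_j\|)$, and so $\|P\chi\tilde D\|_\hbar\leq C$. For $u\in L^2$ we obtain
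$$\Big|\int u\chi\varrho_{\tilde D}\Big|\leq\|uP^{-1}\|_\hbar\|P\chi\tilde D\|_\hbar\leq C\|u\|.$$
Thus $\chi\varrho_{\tilde D}$ is bounded in $L^2$, and the claim follows by interior regularity.

\textbf{Step 5.} Since $\|\varrho_{\tilde D}-\rho_1\|_C\to0$, we have $\nabla U\to-\nabla\phi$ in $L^2(Q)$. By \eqref{pot} and Step 4, the symbol $k_\hbar:=\mathcal L_\hbar(\xi^2+U)$ is bounded in $H^1(\R^6)$ and tends to $\mathcal LH$ in $L^2$. Hence $\mathcal L_\hbar k_\hbar$ is bounded in $L^2$, and by antisymmetry it converges weakly to $\mathcal L(\mathcal LH)$. It is the symbol of $\mathcal A^2(-\hbar^2\Delta+U)$, whose kernel is supported in $Q\times Q$. So \eqref{local} and \eqref{parts} give
$$\tau\big((-\hbar^2\Delta+U)\mathcal A^2D\big)=\tau\big(D\Op(\mathcal L_\hbar k_\hbar)\big)=\int f\,\mathcal L_\hbar k_\hbar\,d\omega+o(1)\to I.$$
By \eqref{dc} this is the first limit in \eqref{limits}.

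Similarly, uniformly in $u\in C_c^\infty(\R^3)$,
$$\int u\varrho_X=-\tau(D\,\mathcal Au)=-\int f\,\mathcal L_\hbar u\,d\omega+o(1)\|\nabla u\|=\int u\sigma+o(1)\|\nabla u\|.$$
For the last equality, insert \eqref{pot}, move the translation by $t\hbar s$ from $\nabla u$ to the fixed, compactly supported $L^2$ function $\overline{\check f}\,\check a$, and use \eqref{parts}. By duality $\|\varrho_X-\sigma\|_C\to0$, and the same holds for $\tilde X$. This proves the third limit.
\end{proof}

\section{Linear response of Thomas-Fermi ions}\label{resp}
In this section $V=v$, and $W_\lambda=\pi^{-1}(\phi_\lambda)_+^{1/2}$. The number $\Lambda[W]$ is monotone and homogeneous of degree one in $W$. It does not change if $W$ is replaced by $R^2W(R\,\cdot)$. For $0\leq\rho\in L^1\cap L^{5/3}$ of mass $\lambda'<1$ and for $\mu>0$ we have
\begin{equation}\label{mu}
\frac{(1-\lambda')^3}{24\mu^{3/2}}\leq\frac1{6\pi^2}\int(v-v*\rho-\mu)_+^{3/2}\leq\frac1{24\mu^{3/2}}.
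\end{equation}
The upper bound is the value at $\rho=0$. The lower bound follows from Jensen's inequality, since the spherical mean of $v*\rho$ is at most $\lambda'v$.

\begin{lem}\label{Lam}
(i) If $\mu^{-3/2}\leq28$, then $\Lambda[\pi^{-1}(v-\mu)_+^{1/2}]<3/4$.

(ii) For $\lambda<1$ we have $\Lambda[\pi^{-1}(\phi_\lambda+\varepsilon)_+^{1/2}]\to\Lambda[W_\lambda]$ as $\varepsilon\downarrow0$.

(iii) $\Lambda[W_\lambda]$ is strictly increasing on $(0,1)$, and there is $\lambda_c\in(1/3,1)$ such that it is less than $1$ for $\lambda<\lambda_c$ and greater than $1$ for $\lambda>\lambda_c$.
\end{lem}

\begin{proof}
(i) The weight is at most $W:=\beta r^{-1}1_{\{r<R\}}$, where $R=\mu^{-1}$ and $\beta=(2\pi)^{-1}\mu^{-1/2}$. By compactness $\Lambda=\Lambda[W]$ is attained at a solution of $-\Lambda\Delta u=W(u-c)$ with $\int W(u-c)=0$. In the ball, the component of $u-c$ with angular momentum $l$ is a multiple of $r^{-1/2}J_{2l+1}(z)$, where $z=2(\beta r/\Lambda)^{1/2}$.

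The condition at $r=R$ is $u'=0$ for $l=0$ and $(r^{l+1}u)'=0$ for $l\geq1$. These mean $J_2(z)=0$ and $J_{2l}(z)=0$ respectively. All positive zeros of these Bessel functions exceed $5$. Thus $\Lambda\leq4\beta R/25\leq56/(25\pi)<3/4$.

(ii) For small $\varepsilon$ the two weights differ by at most $\varepsilon^{1/2}$ on a fixed ball, and both vanish outside it. Take for $c$ the $W_\lambda$-mean of $u$, so that $|c|\leq C\|\nabla u\|$. The Sobolev inequality shows that $\Lambda$ increases by at most $C\varepsilon^{1/2}$.

(iii) Let $R$ be the radius of the support of $\rho_\lambda$, and put
$$y(t):=\frac{Rt\,\phi_\lambda(Rt)}{1-\lambda},\qquad\kappa:=\frac2{3\pi}(1-\lambda)^{1/2}R^{3/2}.$$
Newton's theorem and the Thomas-Fermi equation give, for $0<t\leq1$,
$$y(t)=1-t+\kappa\int_t^1(s-t)s^{-1/2}y(s)^{3/2}ds,\qquad y(0)=\frac1{1-\lambda},$$
and $R^2W_\lambda(Rt)=\frac32\kappa\,(y(t)/t)^{1/2}$. The solution of this Volterra equation is nondecreasing in $\kappa$. In view of the value of $y(0)$, the parameter $\kappa$ is therefore strictly increasing in $\lambda$. Hence so is $\Lambda[W_\lambda]$.

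By \eqref{mu}, $\mu_\lambda^{-3/2}\leq24\lambda(1-\lambda)^{-3}$, and the right-hand side equals $27$ at $\lambda=1/3$. So (i) gives $\Lambda[W_\lambda]<1$ for some $\lambda>1/3$.

On the other hand $\pi^{-1}r^2\phi_1^{1/2}\to18$ as $r\to\infty$. The infimum of $\int|\nabla u|^2/\int r^{-2}u^2$ over test functions $u=\zeta(r)x_1$ supported outside any given ball is $9/4$. So there is an odd test function $u$ with $\int\pi^{-1}\phi_1^{1/2}u^2>\int|\nabla u|^2$. Since $\phi_\lambda\to\phi_1$, it shows that $\Lambda[W_\lambda]>1$ for $\lambda$ near $1$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{avoid}]
The set $\mathcal W$ is a separable analytic Hilbert manifold, and $\iota:\Phi\mapsto D_\Phi$ is analytic. Its derivative has dense range, so $\iota$ is transversal to every submanifold of finite codimension. By Lemma \ref{thin} (i), preimages of $c$-thin sets under $T^k\circ\iota$ are therefore $c$-thin, for all $k$ and $c$. Here $T^k\circ\iota$ is considered on the open set where it is defined.

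The first term of an SCF sequence that is not in $\mathcal U$, if there is one, lies in $\mathcal Z$. By Lemma \ref{thin} (ii) this happens only for a meagre set of $\Phi^0$.

For each unstable cycle $(D,\tilde D)$ apply Lemma \ref{saddle} to $S=T^2$ in a chart centered at $D$. We obtain an open ball $B$ around $D$ and the set $\mathcal S$ of points whose $T^2$-orbit stays in its closure. By the Lindel\"of property, countably many of these balls $B_m$ cover the first components of all unstable cycles. If a sequence in $\mathcal U$ converges to an unstable cycle, then $D_{2k}\in\mathcal S_m$ for some $k$ and $m$. Each set $(T^{2k}\circ\iota)^{-1}(\mathcal S_m)$ is nowhere dense by Lemma \ref{saddle}. We take for $\mathcal G$ the complement of all these meagre sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
Suppose that the theorem is false. Then there are systems with $Z\to\infty$ and $N/Z\to1$, and cycles for which $(T^2)'(D)$ has no eigenvalue greater than $3$, such that in the units of Section \ref{semi} either
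$$\|\varrho_D-\varrho_{\tilde D}\|_1\to0\qquad\text{or}\qquad\min\{\hat E(D),\hat E(\tilde D)\}\leq E_N+o(1).$$
In the first case $\|\varrho_D-\varrho_{\tilde D}\|_C\to0$, and \eqref{bath} with $\rho^\circ=\rho=\rho_1$ gives $\|\varrho_D-\rho_1\|_C\to0$. In the second case \eqref{energy} gives the same conclusion for $D$ or $\tilde D$, along a subsequence. Both cases contradict Lemma \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ and $Z_*$ from Theorem \ref{unstable} and $\mathcal G$ from Theorem \ref{avoid}. If $D_k\to D\in\mathcal U$, then $T(D)=D$. The cycle $(D,D)$ is unstable by Theorem \ref{unstable}, so $\Phi^0\notin\mathcal G$. This proves (1). A uniformly well posed sequence converges to a cycle by \cite[Theorems 1.1 and 1.3]{As}. For $\Phi^0\in\mathcal G$ this cycle is not unstable, so it satisfies \eqref{macro}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ions}]
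We use the units of Section \ref{semi}.

(1) Let $\tau(hD)\leq0$, let $D'$ be a successor of $D$, and put $d:=\|\varrho_D-\rho_\lambda\|_C$. By \eqref{mu} we can choose $\mu$, in a fixed compact subset of $(0,\infty)$, so that $\rho:=(6\pi^2)^{-1}\phi_+^{3/2}$ has mass $\lambda$, where $\phi:=v-v*\varrho_D-\mu$. Lemma \ref{step} with $\rho^\circ=\varrho_D$ gives $\|\varrho_{D'}-\rho\|_C=o(1)$. Since the lemma holds for arbitrary sequences, this is uniform in $D$ and $D'$.

Put $u:=v*(\varrho_D-\rho_\lambda)$ and $c:=\mu_\lambda-\mu$. By the mean value theorem
$$\rho-\rho_\lambda=-(4\pi)^{-1}W(u-c),\qquad0\leq W\leq\pi^{-1}\max\{\phi,\phi_\lambda\}_+^{1/2},$$
with $W>0$ where $\phi_\lambda>0$. The left-hand side has integral zero, so $c$ is the $W$-mean of $u$. Let $\tilde u:=v*(\rho-\rho_\lambda)$, with $W$-mean $\tilde c$. Then
$$\|\rho-\rho_\lambda\|_C^2=-\frac1{4\pi}\int W(u-c)(\tilde u-\tilde c)\leq\frac{\Lambda[W]}{4\pi}\|\nabla u\|\|\nabla\tilde u\|=\Lambda[W]\,d\,\|\rho-\rho_\lambda\|_C.$$
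Therefore
\begin{equation}\label{contr}
\|\varrho_{D'}-\rho_\lambda\|_C\leq\Lambda[W]\,d+o(1).
\end{equation}

By \eqref{smear}, $\|u\|_\infty\leq C(s^{1/10}+s^{-1/4}d)$ for all $s>0$. So $\|\phi-\phi_\lambda\|_\infty\leq2\|u\|_\infty$ is small when $d$ is small. For $\lambda<\lambda_c$, Lemma \ref{Lam} (ii) and (iii) now give $\delta>0$ and $\theta<1$ such that $\Lambda[W]\leq\theta$ whenever $d\leq\delta$. For large $Z$ the error in \eqref{contr} is at most $(1-\theta)\delta$, and $\tau(hD')\leq0$. Hence \eqref{contr} can be iterated, which proves the first claim.

If $\lambda\leq1/3$ and $Z$ is large, then $\mu^{-3/2}$ and $\mu_\lambda^{-3/2}$ are at most $28$ by \eqref{mu}. Lemma \ref{Lam} (i) gives $\Lambda[W]\leq3/4$ for every $d$. For any $D_0$ we have $\tau(hD_1)\leq0$ and thus $d_1\leq C$. The second claim follows by iterating \eqref{contr} from $D_1$.

(2) Since $\Lambda[W_\lambda]>1$, there are a compact set $Q\subset\{\phi_\lambda>0\}\setminus\{0\}$ and a test function $u$ with $\int_QW_\lambda(u-\bar u)^2>\|\nabla u\|^2$, where $\bar u$ is the $W_\lambda$-mean of $u$ over $Q$. The bounded function $\sigma:=(4\pi)^{-1}1_QW_\lambda(u-\bar u)$ has integral zero, and
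$$I:=4\pi\int_Q\frac{\sigma^2}{W_\lambda}=\int\sigma u>\frac{\|\nabla u\|^2}{4\pi}.$$
As $I^2\leq(4\pi)^{-1}\|\nabla u\|^2\|\sigma\|_C^2$, we get $I<\|\sigma\|_C^2$. Taylor's formula gives
$$\mathcal E(\rho_\lambda+t\sigma,\rho_\lambda-t\sigma)=2e(\lambda)+t^2(I-\|\sigma\|_C^2)+o(t^2).$$
Fix $t>0$ so small that $\rho^\pm:=\rho_\lambda\pm t\sigma\geq0$, $t\|\sigma\|_C<\delta$, $\int(c_0(\rho^+)^{5/3}-v\rho^+)<0$, and $\mathcal E(\rho^+,\rho^-)=2e(\lambda)-c^2$ with $c>0$. Let $\gamma^\pm:=\Gamma(f_\rho)$ with $\rho=N(\lambda Z)^{-1}\rho^\pm$. Then $\Tr\gamma^\pm=N$ and $E(\gamma^+,\gamma^-)\to2e(\lambda)-c^2$.

We replace $\gamma:=\gamma^+$ by a projection. Its Weyl symbol tends in $L^2$ to the indicator function $f_{\rho^+}$, so $2\tau(\gamma-\gamma^2)\leq\varepsilon^2$ for some positive $\varepsilon\to0$. Let $\nu_j$ be the eigenvalues of $\gamma$ and $s_j:=\nu_1+\dots+\nu_j$. For $s\in[0,1)$ let $P_s$ project onto the eigenvectors for which $[s_{j-1},s_j)$ meets $s+\mathbb Z$. Then $P_s\in\mathcal P$, the average of $P_s$ over $s$ is $\gamma$, and the average of $\tau|P_s-\gamma|$ is $2\tau(\gamma-\gamma^2)$. So one of these projections, $D_0$, satisfies
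$$\tau(-\hbar^2\Delta D_0)+\varepsilon^{-1}\tau|D_0-\gamma|\leq\tau(-\hbar^2\Delta\gamma)+\varepsilon.$$
In particular $D_0$ is bounded and $\varrho_{D_0}\to\rho^+$ in $L^p$ for $1\leq p<5/3$. For large $Z$ it follows that
$$\tau(hD_0)<0,\qquad d_0<\delta,\qquad E(D_0,\gamma^-)<2e(\lambda)-\tfrac34c^2.$$
These conditions are open with respect to the $H^1$ norm of the orbitals, so they hold on a nonempty open subset of $\mathcal W$.

Consider an SCF sequence starting in this set. Since $D_{k+1}$ minimizes $E(D_k,\cdot)$ and $E$ is symmetric, $E(D_k,D_{k+1})\leq E(D_0,D_1)\leq E(D_0,\gamma^-)$. On the other hand, \eqref{exch} and \eqref{energy} give, uniformly in $k$,
\begin{align*}
E(D_k,D_{k+1})&=\hat E(D_k)+\hat E(D_{k+1})-\tfrac12\|\varrho_{D_{k+1}}-\varrho_{D_k}\|_C^2+o(1)\\
&\geq2e(\lambda)-\tfrac12\|\varrho_{D_{k+1}}-\varrho_{D_k}\|_C^2-o(1).
\end{align*}
Thus $\|\varrho_{D_{k+1}}-\varrho_{D_k}\|_C\geq c$ for all $k$ when $Z$ is large.
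\end{proof}

\end{document}
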